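\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathcal{C}}

\title{Bicorns, waves and quasiconvexity of the disk set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Throughout this note $S$ is a closed, connected, orientable surface of genus at least two, and a \emph{curve} is a simple closed curve that does not bound a disk in $S$. The isotopy classes of curves are the vertices of the \emph{curve complex} $\CC(S)$. Only its $1$-skeleton concerns us: distinct vertices are adjacent when they have disjoint representatives, and $d$ is the path metric with edges of unit length. Masur and Minsky \cite{MM1} showed that this metric is Gromov hyperbolic. Short proofs were later found by Hensel--Przytycki--Webb \cite{HPW} and Przytycki--Sisto \cite{PS}.

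Suppose that $S$ is a boundary component of a compact, orientable $3$-manifold $M$. A curve that bounds a properly embedded disk in $M$ is a \emph{meridian}, and the meridians make up the \emph{disk set}
\[
\Delta=\Delta(M,S)\subset\CC(S).
\]
The distance between two such sets is Hempel's measure of the complexity of a Heegaard splitting \cite{Hempel}. Masur and Minsky proved in \cite[Theorem 1.1]{MM3} that $\Delta$ is quasiconvex, with a constant depending on the genus of $S$. We give a short and elementary proof of their theorem, in the following form.

\begin{theorem}\label{main}
If a geodesic of $\CC(S)$ has both endpoints in $\Delta(M,S)$, then each of its vertices is within distance $13$ of $\Delta(M,S)$. In particular $\Delta(M,S)$ is $14$-quasiconvex, whatever the genus of $S$.
\end{theorem}

Here a set is \emph{$K$-quasiconvex} when its $K$-neighborhood contains every geodesic whose endpoints lie in the set.

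The proof in \cite{MM3} joins two meridians by a sequence of disk surgeries and follows this sequence with nested train tracks. Aougab \cite{Aougab} bounded the constant quadratically in the genus. The closest earlier work, and the simplest proof known to us, is that of Vokes \cite{Vokes}. Her constant is independent of the genus, a fact which she notes also follows from work of Hamenst\"adt. She observes that the surgery sequence consists of \emph{bicorns}, curves made of one arc from each of two given curves. Bicorns stay near geodesics by \cite{PS} and a hyperbolicity criterion of Masur--Schleimer \cite{MS} and Bowditch \cite{Bowditch}, and a connectedness argument finishes the proof. Katayama--Kuno \cite{KK} have shown that bicorns lie within $13$ of geodesics; inserted in Vokes's argument, this gives Theorem \ref{main} with $28$ in place of $13$.

Our proof needs no surgery sequence and no fellow traveling, and it uses neither hyperbolicity nor a criterion for it. Instead we name the meridian that is to be close to a given vertex $c$. Call $m\in\Delta$ \emph{minimal for $c$} if the geometric intersection number $i(m,c)$ is least among all meridians. Write $B(a,c)$ for the set consisting of $a$, $c$ and their bicorns, defined precisely in Section \ref{bicorns}. A single disk surgery, in Section \ref{waves}, gives:

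\begin{theorem}\label{minimal}
Let $c$ be a vertex not in $\Delta$, and let $m\in\Delta$ be minimal for $c$. Then $d(m,B(a,c))\le 2$ for every $a\in\Delta$.
\end{theorem}

A short induction, in Section \ref{quasiconvexity}, gives:

\begin{theorem}\label{ball}
For any vertices $a,c$ and any $y\in B(a,c)$ we have $d(a,y)\le d(a,c)+2$.
\end{theorem}

Theorem \ref{main} is deduced from these two statements at the end of Section \ref{quasiconvexity}.

Several ingredients are borrowed, although we prove them all. Bicorns, the estimate (\ref{two}) and Lemma \ref{slim} are taken from \cite{PS}, which was modeled on \cite{HPW}, and Lemma \ref{count} is a variant of an argument given there. The outermost disk surgery is classical and is the one used in \cite[Proposition 2.1]{MM3}. Surgering a disk of least intersection is a familiar device (see for instance Li \cite{Li}), and Tang \cite{Tang} used least intersection to approximate nearest point projections in the setting of covering maps. Theorem \ref{ball} with a larger additive constant follows from \cite{KK}. What we believe to be new is Theorem \ref{minimal}, the direct proof of Theorem \ref{ball}, and the way they combine.

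\section{Bicorns}\label{bicorns}

Fix a hyperbolic metric on $S$. Vertices named $a$, $b$, $c$, $c_j$ or $m$ will be represented by their closed geodesics, and we use one letter for a curve and its vertex. Distinct simple closed geodesics $a$ and $c$ are transverse and satisfy $|a\cap c|=i(a,c)$ (see \cite[\S1.2]{FM}).

If arcs $\alpha\subset a$ and $\gamma\subset c$ have the same two endpoints and no other point in common, we call $\alpha\cup\gamma$ a \emph{bicorn} of $a$ and $c$. A bicorn cannot bound a disk in $S$, since lifting it would give two distinct lines of the hyperbolic plane that meet twice. Let $B(a,c)=B(c,a)$ be the set of vertices represented by $a$, $c$ and their bicorns, and put $B(a,a)=\{a\}$.

When three distinct closed geodesics are in play, we tacitly perturb them so that no point lies on all three. A small enough perturbation preserves transversality, the number of intersection points of each pair, and the isotopy classes of the bicorns.

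\subsection*{A distance estimate}
For transverse curves $x$ and $y$,
\begin{equation}\label{two}
|x\cap y|\le 2\quad\Longrightarrow\quad d(x,y)\le 2 .
\end{equation}
This is clear if they are disjoint. Otherwise a regular neighborhood of $x\cup y$ is connected and has Euler characteristic at least $-2$. If all its complementary components were disks we would have $\chi(S)\ge-1$. So one of its boundary components is essential in $S$, and this curve misses both $x$ and $y$.

\subsection*{Finding a nearby bicorn}
One counting argument will serve for both bicorns and meridians.

\begin{lemma}\label{count}
Let $a\ne c$, and let $x$ be a curve transverse to $c$. Suppose that an open arc $\alpha\subset a$ is disjoint from $x$ and satisfies
\[
|x\cap c|\le 2\,|\alpha\cap c| .
\]
Then $d(x,B(a,c))\le 2$.
\end{lemma}

\begin{proof}
Let $N=|\alpha\cap c|$. If $N\le1$ then $d(x,c)\le2$ by (\ref{two}). If $N\ge2$, the points of $\alpha\cap c$ cut $c$ into $N$ arcs, which together contain at most $2N$ points of $x$. So one of these arcs, $\gamma$, meets $x$ at most twice. The endpoints of $\gamma$ are distinct points of $\alpha$ and its interior misses $\alpha$. Hence $\gamma$ and the subarc of $\alpha$ between its endpoints form a bicorn of $a$ and $c$. This bicorn meets $x$ only along $\gamma$, and (\ref{two}) applies.
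\end{proof}

\begin{lemma}[Przytycki--Sisto {\cite[Lemma 2.6]{PS}}]\label{slim}
If $a,b,c$ are distinct, then every $y\in B(a,c)$ is within distance $2$ of $B(a,b)\cup B(b,c)$.
\end{lemma}

\begin{proof}
We may assume that $y$ is a bicorn $\alpha\cup\gamma$, with $\alpha\subset a$ and $\gamma\subset c$, and by symmetry that $|\gamma\cap b|\le|\alpha\cap b|$. The curve $b$ crosses $y$ transversely, away from the two corners. So a nearby parallel copy $x$ of $y$ is disjoint from $\alpha$, is transverse to $b$, and has
\[
|x\cap b|=|\alpha\cap b|+|\gamma\cap b|\le 2\,|\alpha\cap b| .
\]
Lemma \ref{count}, applied to the interior of $\alpha$, gives $d(y,B(a,b))\le2$.
\end{proof}

\section{Waves}\label{waves}

This section contains our only use of the manifold $M$.

\begin{proof}[Proof of Theorem \ref{minimal}]
We may assume $m\ne a$, so that $a$, $c$ and $m$ are distinct. By Lemma \ref{count} it is enough to find an open arc $\alpha\subset a$, disjoint from $m$, with $|m\cap c|\le2|\alpha\cap c|$. If $a$ misses $m$, take for $\alpha$ the complement in $a$ of a point not on $c$; minimality gives $|m\cap c|\le|\alpha\cap c|$.

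Otherwise choose transverse, properly embedded disks $D_a$ and $D_m$ bounded by $a$ and $m$. Surgery of $D_a$ along innermost subdisks of $D_m$ removes all circles of intersection without moving the boundaries, so we may assume that $D_a\cap D_m$ is a nonempty union of arcs. An arc $e$ that is outermost on $D_a$ cuts off a disk $E\subset D_a$ with $E\cap D_m=e$. The rest of $\partial E$ is an arc $w\subset a$, a \emph{wave}, whose interior misses $m$ and whose endpoints divide $m$ into two arcs $m_1$ and $m_2$.

The arc $e$ cuts $D_m$ in two. Gluing $E$ to either half gives a properly embedded disk, so $w\cup m_1$ and $w\cup m_2$ bound disks in $M$. Being bicorns of $a$ and $m$, they are essential in $S$, and hence they are meridians. Since $m$ is minimal for $c$,
\[
|m\cap c|\le|w\cap c|+|m_1\cap c|
\qquad\text{and}\qquad
|m\cap c|\le|w\cap c|+|m_2\cap c| .
\]
Adding these and subtracting $|m\cap c|=|m_1\cap c|+|m_2\cap c|$, we get $|m\cap c|\le2|w\cap c|$. Take for $\alpha$ the interior of $w$.
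\end{proof}

\section{Quasiconvexity of the disk set}\label{quasiconvexity}

We first prove Theorem \ref{ball}. Each use of Lemma \ref{slim} costs a distance of $2$, and we pay for it by removing two edges from a geodesic.

\begin{proof}[Proof of Theorem \ref{ball}]
We use induction on $n=d(a,c)$. If $n\le1$ then $B(a,c)=\{a,c\}$ and there is nothing to prove. Let $n\ge2$, and let $a=c_0,c_1,\dots,c_n=c$ be a geodesic in $\CC(S)$.

Every vertex of $B(c_{n-2},c)$ is represented by a curve in $c_{n-2}\cup c$, which misses $c_{n-1}$. Thus all of $B(c_{n-2},c)$ is within distance $n$ of $a$. This settles the case $n=2$. If $n\ge3$, then all of $B(a,c_{n-2})$ is also within distance $n$ of $a$, by induction. By Lemma \ref{slim}, $y$ is within $2$ of one of these two sets, so $d(a,y)\le n+2$.
\end{proof}

\subsection*{Proof of the main theorem}
Let $c\notin\Delta$ be a vertex of a geodesic joining $a,a'\in\Delta$, and let $m\in\Delta$ be minimal for $c$. Since
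\[
d(a,m)+d(m,a')\ge d(a,a')=d(a,c)+d(c,a'),
\]
we may assume, after exchanging $a$ and $a'$ if necessary, that
\begin{equation}\label{far}
d(a,m)\ge d(a,c).
\end{equation}
If $d(a,c)\le7$ then $d(c,\Delta)\le7$. Otherwise let $b$ be the vertex of the geodesic between $a$ and $c$ with $d(b,c)=7$. By Theorem \ref{minimal} and Lemma \ref{slim}, there is a vertex $z\in B(a,b)\cup B(b,c)$ with $d(m,z)\le4$.

If $z$ were in $B(a,b)$, Theorem \ref{ball} would give
\[
d(a,m)\le d(a,b)+2+4=d(a,c)-1,
\]
contrary to (\ref{far}). So $z\in B(c,b)$, and Theorem \ref{ball} gives
\[
d(c,m)\le d(c,b)+2+4=13 .
\]
Thus every vertex of the geodesic is within $13$ of $\Delta$, and every point of it is within $14$. \qed

\end{document}
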